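\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,framed,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\basis}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\Sym}{\mathbf{Sym}}
\newcommand{\PBT}{\mathbf{PBT}}
\newcommand{\Bax}{\mathbf{Bax}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\std}{\operatorname{std}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Lie elements and a four-term relation for trees]
{Lie elements, the PBW basis and a four-term relation for trees}
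\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bandiera and Sch\"atz showed that the coefficient of the Eulerian idempotent on
an element of the PBW basis depends only on an associated unlabeled, unrooted
tree. We determine which Lie elements have invariance properties of this kind.
The coefficients of a Lie element are independent of the labels if and only if
it belongs to the Baxter algebra. A Lie element belongs to the Loday-Ronco
algebra if and only if it belongs to the free pre-Lie algebra, as suggested by
Chapoton. It belongs to the descent algebra if and only if its coefficients form
a function on unrooted bicolored trees obeying a four-term relation. Finally, we
prove that changing less than half of a tree at one vertex always changes its
coefficient in some Lie idempotent of the descent algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

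\section{{\bf Introduction}}

\subsection{The question...}

We work over a field $\K$ of characteristic zero. Let $\Lie_n$ be the
multilinear part of the free Lie algebra on $x_1,\ldots,x_n$. We identify the
monomial $x_{w_1}\cdots x_{w_n}$ with the permutation $w=w_1\cdots w_n$ of
$[n]=\{1,\ldots,n\}$, so that $\Lie_n\subset\K[S_n]$, and we write $Z(w)$ for
the coefficient of $w$ in $Z$. The Eulerian idempotent is the element
$E\in\Lie_n$ given by Solomon's formula \cite{So}
\begin{equation}\label{eq:solomon}
E(w)=\frac{(-1)^{d_w}}{n\binom{n-1}{d_w}},
\end{equation}
where $d_w$ is the number of descents of $w$.

The \emph{PBW basis} $\basis_n$ of $\Lie_n$ consists of the iterated brackets in
which every sub-bracket $[v',v'']$ satisfies $\min v'<\min v''$ and
$\max v'<\max v''$. Here $\min$ and $\max$ refer to the indices of the
generators; see \cite{MR,ST}. We write $Z=\sum_{b\in\basis_n}Z_b\,b$.

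\begin{definition}\label{def:trees}
Let $b\in\basis_n$, $n\geq2$. We denote by $T_b$ the planar binary tree obtained
from $b$ by erasing the labels, and by $G_b$ the tree on $[n]$ having one arrow
$\min v\to\max v$ for each sub-bracket $v=[v',v'']$ of $b$, including $b$
itself. The left leaves of $b$ are sources of $G_b$, and we color them
\emph{white}. The right leaves are sinks, and we color them \emph{black}. Erasing
the labels of $G_b$ leaves an unrooted bicolored tree $\tau_b$.
\end{definition}

In a bicolored tree adjacent vertices always have different colors, and
isomorphisms preserve colors. The tree $T_b$ carries the same information as
$\tau_b$ together with a black root and a planar structure, see Remark
\ref{rem:extremal}.

\begin{example}
For $b=[[x_1,x_3],[x_2,x_4]]$, the tree $G_b$ is $3\leftarrow1\to4\leftarrow2$.
\end{example}

Bandiera and Sch\"atz \cite{BS} computed $E_b$ and proved that it is independent
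of the labels, of the planar structure, of the root, and also of the coloring.
Foissy, Menous, Novelli and Thibon \cite{FMNT} extended the first three
invariances to all Lie elements of the descent algebra. They conjectured a
similar statement for the Lie elements of the Loday-Ronco algebra, and pointed
out the difficulty of deciding from the PBW coefficients whether a Lie element
lies in the descent algebra. This was done for particular families in
\cite{FMNT,MNT}. These results give sufficient conditions for invariance, and we
ask for conditions that are also necessary.

\begin{center}
\begin{framed}
{\em \underline{Problem}: which Lie elements have invariant coefficients, and
which functions on trees arise from Lie elements of the descent algebra?}
\end{framed}
\end{center}

\subsection{...and the answer}

For a word $w$ with distinct letters, let $D(w)$ be the shape of its decreasing
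tree: if $w=umv$, with $m$ the largest letter, then $D(w)$ is the binary tree with
left subtree $D(u)$ and right subtree $D(v)$. Using the smallest letter instead,
we get the shape $I(w)$ of the increasing tree.

\begin{definition}
The subspaces $\Sym_n\subset\PBT_n\subset\Bax_n$ of $\K[S_n]$ consist of those
$Z$ for which $Z(w)$ depends only on, respectively, the descent set of $w$, the
tree $D(w)$, and the pair $(D(w),I(w))$.
\end{definition}

These are the degree $n$ components of the descent algebra \cite{GKLLRT}, the
Loday-Ronco algebra \cite{LR} and the Baxter algebra \cite{Gi,LaR}.

For $P\in\K[S_p]$ and a set $I$ of $p$ integers, let $P_I$ be the result of
relabeling $P$ along the increasing bijection $[p]\to I$. The space
$\bigoplus_n\Lie_n$ carries the pre-Lie product
\[ P\rhd Q=\sum_{I\sqcup J=[p+q],\ |I|=p,\ p+q\in J}[P_I,Q_J],
\qquad P\in\Lie_p,\ Q\in\Lie_q. \]
In dendriform notation this is $P\succ Q-Q\prec P$.

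\begin{definition}\label{def:4T}
Consider a bicolored forest with four components, and one marked vertex in each:
two white ones $a_1,a_2$ and two black ones $b_1,b_2$. Let $\tau_{ij}$ be the tree
obtained by adding the three edges $a_kb_l$ with $(k,l)\neq(i,j)$. In other
words, we join the marked vertices along the following paths:
\[ \tau_{11}\colon a_1b_2a_2b_1,\quad \tau_{22}\colon a_2b_1a_1b_2,\quad
   \tau_{12}\colon a_1b_1a_2b_2,\quad \tau_{21}\colon a_2b_2a_1b_1. \]
We denote by $\W_n$ the space of $\K$-valued functions $c$ on isomorphism classes
of bicolored trees with $n$ vertices which always satisfy the \emph{four-term
relation}
\begin{equation}\label{eq:4T}
c(\tau_{11})+c(\tau_{22})=c(\tau_{12})+c(\tau_{21}).
\end{equation}
\end{definition}

Our main result is the following.

\begin{theorem}\label{th:main}
Let $n\geq2$ and $Z\in\Lie_n$.
\begin{itemize}
\item[(A)] The coefficient $Z_b$ depends only on $T_b$ if and only if
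$Z\in\Bax_n$.
\item[(B)] We have $Z\in\PBT_n$ if and only if $Z$ lies in the pre-Lie algebra
generated by $x_1$. In this case $Z_b$ is moreover independent of the planar
order of the children of the black vertices.
\item[(C)] The following are equivalent:
\begin{itemize}
\item[(i)] $Z\in\Sym_n$;
\item[(ii)] there is $c\in\W_n$ such that $Z_b=c(\tau_b)$ for all $b\in\basis_n$;
\item[(iii)] $Z\in\PBT_n$, and $Z_b$ depends only on $\tau_b$.
\end{itemize}
\end{itemize}
\end{theorem}

Since $E\in\Sym_n$, part (C) contains the independence of $E_b$ from labels,
planar structure and root, and it gives further relations among these numbers.
It also shows that there are no other linear relations valid for all Lie elements
of the descent algebra. The dependence on $\tau_b$ alone in (i)$\Rightarrow$(ii)
is the theorem of \cite{FMNT} recalled above. In part (B), the inclusion of the
pre-Lie algebra was proved by Chapoton \cite{Ch} in the language of alternal
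moulds. He suggested there that equality should hold; we know of no published
proof. Part (B) also provides the invariance statement for the Loday-Ronco
algebra, of the kind conjectured in \cite{FMNT}.

One may still wonder whether \eqref{eq:4T} forces two different trees to have
the same coefficient. We show that this cannot come from a local modification.
Given rooted bicolored trees $R,S$ with roots of the same color, let $R*S$ be
the tree obtained by identifying the roots. The \emph{branches} of a rooted tree
are the subtrees rooted at the children of its root, and $|R|$ is the number of
vertices.

\begin{theorem}\label{th:rigid}
Let $R,S,S'$ be rooted bicolored trees with roots of the same color, with
$|S|=|S'|$. Assume that every branch of $S$ and of $S'$ has fewer than $|R|$
vertices. If $S$ and $S'$ are not isomorphic as rooted trees, then some Lie
idempotent of the descent algebra has different coefficients on $R*S$ and on
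$R*S'$.
\end{theorem}

The assumption holds whenever $R$ contains more than half of the vertices of
$R*S$. We have not been able to decide whether these idempotents separate
\emph{any} two non-isomorphic bicolored trees, see Remark \ref{rem:open}. We now
outline the proofs.

\begin{center}{\em Step 1) From words to trees}\end{center}

A tree on $[n]$ is paired with a Lie element by summing over linear extensions,
and the trees $G_b$ are dual to the PBW basis. This pairing is well known
\cite{MR,SW}. The key observation, Lemma \ref{lem:exchange}, is that each of
our three algebras controls when two consecutive labels of a tree can be
exchanged, in terms of the labels on the path between them. This yields (A) and
(B).

\begin{center}{\em Step 2) From trees to the free Lie algebra on two generators}
\end{center}

The four-term relation is enough to rewrite any suitably labeled bicolored tree
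in terms of the $G_b$. This embeds $\W_n$ into the free Lie algebra on two
generators, and (C) follows by counting dimensions. The relation itself is the
Orlik-Solomon relation \cite{OS} of a cycle of length four. It is also closely
related to F\'eray's cyclic inclusion-exclusion \cite{Fe}, which describes the
relations among the quasisymmetric functions of bipartite graphs.

\begin{center}{\em Step 3) From Lie algebras to derivations}\end{center}

To prove Theorem \ref{th:rigid} we view a rooted tree as a polynomial in the
shuffle algebra. Two trees that are not separated give a solution of a pair of
differential equations, and we show that all solutions are constant.

\section{{\bf Pairing trees with Lie elements}}

\subsection{The pairing}

Let $G$ be an oriented graph on a finite set of labels. A \emph{linear extension}
of $G$ is a word using every label once, in which $a$ precedes $a'$ whenever
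$a\to a'$. For a multilinear Lie element $Z$ on the same labels we put
\[ \la G,Z\ra=\sum_{w\text{ linear extension of }G}Z(w). \]
Each $Z(w)$ is such a pairing, with $G$ an oriented path. Unless we say otherwise,
the edges of a labeled tree are oriented towards the larger label.

\begin{lemma}\label{lem:pairing}
The pairing has the following properties.
\begin{itemize}
\item[(a)] If $G$ is disconnected, then $\la G,Z\ra=0$.
\item[(b)] Reversing one arrow of an oriented tree changes the sign of
$\la G,Z\ra$.
\item[(c)] Let $G$ be an oriented tree on $I\sqcup J$, and let $P,Q$ be
multilinear Lie elements on $I,J$. Then $\la G,[P,Q]\ra=0$ unless exactly one
arrow joins $I$ and $J$. If this arrow goes from $I$ to $J$, then
$\la G,[P,Q]\ra=\la G|_I,P\ra\la G|_J,Q\ra$.
\item[(d)] Label the forest of Definition \ref{def:4T}, and let $G_{ij}$ be the
resulting labeling of $\tau_{ij}$, with arrows from white to black. Then
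\[ \la G_{11},Z\ra+\la G_{22},Z\ra=\la G_{12},Z\ra+\la G_{21},Z\ra. \]
\end{itemize}
\end{lemma}

\begin{proof}
Item (a) is Ree's theorem that Lie elements are orthogonal to shuffles of
nonempty words \cite[Chapter 3]{Re}. The two pairings in (b) add up to the pairing
with the graph in which the edge is deleted, which vanishes by (a). For (c),
observe that $\la G,PQ\ra$ equals $\la G|_I,P\ra\la G|_J,Q\ra$ if no arrow goes
from $J$ to $I$, and is zero otherwise. By (a), it can be nonzero only if $G|_I$
and $G|_J$ are both connected, that is, if exactly one arrow joins $I$ and $J$.

For (d), let $e_{ij}(w)$ be $1$ if $a_i$ precedes $b_j$ in $w$, and $0$ otherwise.
Since a total order has no cycles,
\[ e_{11}e_{22}(1-e_{12})(1-e_{21})=0=e_{12}e_{21}(1-e_{11})(1-e_{22}). \]
Subtracting, we find
\[ e_{12}e_{21}e_{22}+e_{12}e_{21}e_{11}-e_{11}e_{22}e_{21}-e_{11}e_{22}e_{12}
   =e_{12}e_{21}-e_{11}e_{22}. \]
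Multiply by $Z(w)$ and sum over the linear extensions $w$ of the forest. The left
side gives the four terms in (d). The right side gives pairings with disconnected
graphs.
\end{proof}

\subsection{The dual of the PBW basis}

We define $G_b$ in the same way for brackets on any finite set of integers; for a
generator it is a single vertex. If $b=[b',b'']$, then $G_b$ is the union of
$G_{b'}$, $G_{b''}$ and the arrow $\min b\to\max b$. Consequently:
\begin{itemize}
\item[($*$)] a labeled tree with at least two vertices is a $G_b$ if and only if
its smallest and largest labels are joined by an edge, and both components
obtained by deleting this edge are of the same form.
\end{itemize}

\begin{lemma}\label{lem:dual}
For $Z\in\Lie_n$ and $b\in\basis_n$ we have $Z_b=\la G_b,Z\ra$.
\end{lemma}

\begin{proof}
Let $b=[b',b'']$, and let $[v',v'']\in\basis_n$ have label sets $I\ni1$ and
$J\ni n$. The arrow $1\to n$ of $G_b$ goes from $I$ to $J$. By Lemma
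\ref{lem:pairing}(c), $\la G_b,[v',v'']\ra$ vanishes unless $I,J$ are the label
sets of $b',b''$, and then it equals $\la G_{b'},v'\ra\la G_{b''},v''\ra$. By
induction it is $1$ if $[v',v'']=b$, and $0$ otherwise.
\end{proof}

\begin{remark}\label{rem:extremal}
We recall the rooted description from \cite[\S3.5, \S4.2]{BS}, which also follows
from ($*$) by induction. Consider a rooted bicolored tree with a black root. Call
a labeling by $[n]$ \emph{extremal} if each black vertex has a larger label, and
each white vertex a smaller label, than all of its proper descendants. The trees
$G_b$, rooted at $n$, are exactly the extremally labeled trees.

Order the children of each black vertex by increasing labels, and those of each
white vertex by decreasing labels. Erasing the labels then gives a planar rooted
tree, which corresponds to $T_b$ under the twisted rotation bijection of
\cite{BS}. In particular, every bicolored tree with $n\geq2$ vertices is a
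$\tau_b$.
\end{remark}

\subsection{Exchanging consecutive labels}

Let $s_i$ exchange the labels $i$ and $i+1$ in a word or in an oriented tree. We
shall use repeatedly the standard connectivity of the set of linear extensions of
a poset, in the following form.
\begin{itemize}
\item[($**$)] Suppose that, for certain pairs in an $n$-element set, we prescribe
which element gets the larger label. Any two labelings by $[n]$ obeying these
prescriptions are connected by a sequence of exchanges $s_i$, in each of which
$i$ and $i+1$ are not the labels of a prescribed pair.
\end{itemize}

\begin{definition}
A set $M\subset[n]\setminus\{i,i+1\}$ is \emph{$\Sym$-separating} if it is
nonempty. It is \emph{$\PBT$-separating} if it contains a label greater than
$i+1$, and \emph{$\Bax$-separating} if it also contains a label less than $i$.
\end{definition}

\begin{lemma}\label{lem:moves}
Let $\mathbf H$ be one of $\Sym,\PBT,\Bax$. An element $Z\in\K[S_n]$ lies in
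$\mathbf H_n$ if and only if $Z(s_iw)=Z(w)$ whenever the set of letters between
$i$ and $i+1$ in $w$ is $\mathbf H$-separating.
\end{lemma}

\begin{proof}
View $w$ as a labeling of its positions. Fixing the descent set prescribes the
order on adjacent positions. Fixing $D(w)$ prescribes it on the
ancestor-descendant pairs of $D(w)$, and the positions of $i,i+1$ form such a
pair exactly when no larger letter lies between them. The same holds for $I(w)$
with smaller letters. Now apply ($**$).
\end{proof}

\begin{lemma}\label{lem:exchange}
Let $Z\in\Lie_n\cap\mathbf H_n$, and let $G$ be an oriented tree on $[n]$. If the
set of interior vertices of the path from $i$ to $i+1$ is $\mathbf H$-separating,
then $\la s_iG,Z\ra=\la G,Z\ra$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:pairing}(b), we may assume that all arrows of $G$ point away
from $i$. In every linear extension $w$ of $G$, the interior vertices of the path
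then lie between $i$ and $i+1$. A set containing a separating set is separating,
so $Z(s_iw)=Z(w)$. Sum over $w$.
\end{proof}

\begin{lemma}\label{lem:closure}
Let $P\in\K[S_p]$, $Q\in\K[S_q]$, $n=p+q$, and consider the sum $\sum P_IQ_J$ over
the decompositions $I\sqcup J=[n]$ with $|I|=p$.
\begin{itemize}
\item[(a)] If $P,Q$ are in $\PBT$ and we prescribe which of $I,J$ contains $n$,
the sum is in $\PBT_n$.
\item[(b)] If $P,Q$ are in $\Bax$ and we prescribe which of $I,J$ contains $1$ and
which contains $n$, the sum is in $\Bax_n$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $w=uv$ with $|u|=p$. The coefficient of $w$ is $P(\std u)Q(\std v)$ if the
prescription holds and $0$ otherwise, where $\std$ is standardization. Apply an
exchange as in Lemma \ref{lem:moves}. It does not move $n$, and in case (b) it
does not move $1$ either. If $i$ and $i+1$ lie in different factors, then
$\std u$ and $\std v$ are unchanged. Otherwise one of them undergoes an exchange
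of the same kind. In both cases the coefficient is unchanged.
\end{proof}

\section{{\bf The Baxter algebra and the Loday-Ronco algebra}}

\subsection{Independence of the labels}

\begin{lemma}\label{lem:cousins}
In an extremally labeled tree, let $u,v$ be the vertices labeled $i,i+1$, in
either order. Suppose that they are not siblings and that neither is an ancestor
of the other. Then the interior of the path between them is $\Bax$-separating.
\end{lemma}

\begin{proof}
Let $z$ be their nearest common ancestor. One of them, say $u$, is not a child of
$z$. Let $z'$ be the child of $z$ which is an ancestor of $u$. Both $z$ and $z'$
are interior to the path and are proper ancestors of $u$, and they have different
colors. So the black one has a label greater than $i+1$, and the white one a label
less than $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(A)]
Let $Z\in\Lie_n\cap\Bax_n$. By Remark \ref{rem:extremal}, the trees $G_b$ with a
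given $T_b$ are the labelings of a fixed planar rooted tree with a prescribed
order on ancestor-descendant pairs and on pairs of siblings. By ($**$), any two
are connected by exchanges to which Lemma \ref{lem:cousins} applies. Lemmas
\ref{lem:exchange} and \ref{lem:dual} show that they have the same coefficient.

For the converse, let $C^T$ be the sum of all $b$ with $T_b=T$. It suffices to
show that $C^T\in\Bax_n$. This is clear if $T$ is a single leaf. If $T$ has left
subtree $T'$ and right subtree $T''$, then by the definition of the PBW basis
\[ C^T=\sum_{1\in I,\ n\in J}\big[C^{T'}_I,C^{T''}_J\big]. \]
We conclude by induction and Lemma \ref{lem:closure}(b).
\end{proof}

\subsection{Lie elements of the Loday-Ronco algebra}

A labeling of a rooted tree is \emph{decreasing} if each vertex has a larger label
than its children.

\begin{lemma}\label{lem:decreasing}
If $Z\in\Lie_n$ pairs to zero with all decreasingly labeled rooted trees, then
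$Z=0$.
\end{lemma}

\begin{proof}
It suffices to show that $\la G,Z\ra=0$ for every labeled tree $G$. Suppose that a
vertex $i$ has two larger neighbors $j,k$. Sorting the linear extensions by the
relative position of $j$ and $k$ gives
\[ \la G,Z\ra=\la G',Z\ra+\la G'',Z\ra, \]
where the arrows $j\leftarrow i\to k$ are replaced by $i\to j\to k$ in $G'$, and by
$i\to k\to j$ in $G''$. Up to the sign of Lemma \ref{lem:pairing}(b), these are
labeled trees with the standard orientation. The sum of the labels of the
endpoints of all edges has increased, so the process terminates. It ends with
trees in which no vertex has two larger neighbors. These are decreasing when
rooted at $n$.
\end{proof}

Let $(\mathcal T,\curvearrowright)$ be the span of the rooted trees, where
$\rho'\curvearrowright\rho''$ is the sum of all graftings of $\rho'$ onto a vertex
of $\rho''$. By \cite{CL}, this is the free pre-Lie algebra generated by the
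one-vertex tree $\bullet$.

\begin{proposition}\label{prop:prelie}
The space $\mathcal P=\bigoplus_n(\Lie_n\cap\PBT_n)$ is closed under $\rhd$, and
there is an isomorphism of pre-Lie algebras $\theta\colon\mathcal P\to\mathcal T$
with $\theta(x_1)=\bullet$.
\end{proposition}

\begin{proof}
Closure follows from Lemma \ref{lem:closure}(a). Let $Z\in\Lie_n\cap\PBT_n$, and
let $\rho$ be a rooted tree with $n$ vertices. Put $Z[\rho]=\la G,Z\ra$, where $G$
is a decreasing labeling of $\rho$. This does not depend on $G$. Indeed, if
neither of $i,i+1$ is an ancestor of the other, their nearest common ancestor is
interior to the path between them and has a larger label, so ($**$) and Lemma
\ref{lem:exchange} apply. Define
\[ \theta(Z)=\sum_\rho\frac{Z[\rho]}{|\Aut\rho|}\,\rho. \]
By Lemma \ref{lem:decreasing}, $\theta$ is injective.

Deleting an edge $e$ of $\rho$ leaves a rooted tree $\rho''_e$ containing the root
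and a second rooted tree $\rho'_e$. Since the root carries the largest label,
Lemma \ref{lem:pairing}(c) gives
\[ (P\rhd Q)[\rho]=\sum_e P[\rho'_e]\,Q[\rho''_e], \]
where terms of the wrong degree are zero. On the other hand, the number of edges
$e$ with $(\rho'_e,\rho''_e)\cong(\rho',\rho'')$ equals the coefficient of $\rho$
in $\rho'\curvearrowright\rho''$, multiplied by
$|\Aut\rho|/(|\Aut\rho'||\Aut\rho''|)$; this is the orbit-stabilizer formula for
$\rho$ with a marked edge. Hence
$\theta(P\rhd Q)=\theta(P)\curvearrowright\theta(Q)$. Since $\bullet$ generates
$\mathcal T$, the map $\theta$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(B)]
By Proposition \ref{prop:prelie}, $x_1$ generates $\mathcal P$. This is the first
assertion. For the second, fix a rooted tree and an order on the children of each
white vertex, and consider the extremal labelings inducing these orders. By
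($**$), they are connected by exchanges of two types. Either Lemma
\ref{lem:cousins} applies, or $i$ and $i+1$ are children of the same black vertex,
whose label is larger. In both cases the interior of the path is
$\PBT$-separating, and we conclude by Lemmas \ref{lem:exchange} and
\ref{lem:dual}.
\end{proof}

\section{{\bf The descent algebra and the four-term relation}}

Throughout this section $n\geq2$. We call a labeling of a bicolored tree
\emph{split} if every white label is smaller than every black label.

\subsection{Straightening}

\begin{lemma}\label{lem:straight}
Modulo the relations $G_{11}+G_{22}=G_{12}+G_{21}$, every bicolored tree with a
split labeling is an integral combination of trees $G_b$ with the same white
labels and the same black labels.
\end{lemma}

\begin{proof}
We use induction on the number of vertices, the case of one vertex being trivial.
The smallest vertex is white and the largest is black, so the path joining them
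has odd length. Suppose that the length is at least three, and call the first four
vertices $a_1,b_2,a_2,b_1$, starting from the smallest. Our tree is then $G_{11}$
for the forest obtained by deleting the first three edges. The other three trees
in the relation contain the edge $a_1b_1$, so in each of them the path from the
smallest to the largest vertex is shorter.

We may therefore assume that the smallest and largest vertices are adjacent.
Delete this edge and apply the inductive hypothesis to both components. A relation
inside one component gives a relation for the whole tree, so we conclude by ($*$).
\end{proof}

\begin{corollary}\label{cor:all labelings}
Let $c\in\W_n$ and $Z^c=\sum_b c(\tau_b)\,b$. Then $\la G,Z^c\ra=c(\tau)$ for every
split labeling $G$ of a bicolored tree $\tau$ by $[n]$.
\end{corollary}

\begin{proof}
As functions of $G$, both sides satisfy the four-term relation, by Lemma
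\ref{lem:pairing}(d) and by assumption. They agree on the trees $G_b$ by Lemma
\ref{lem:dual}.
\end{proof}

\subsection{The free Lie algebra on two generators}

Let $\f=\bigoplus_k\f_k\subset\K\la x,y\ra$ be the free Lie algebra on $x,y$. An
ordering of the vertices of a bicolored tree $\tau$ gives a word in $x,y$, by
reading white as $x$ and black as $y$. For $\xi\in\f$, let $\la\tau,\xi\ra$ be the
sum of the coefficients of these words in $\xi$, over all orderings in which each
white vertex precedes its neighbors. For $Z\in\Lie_n$, put
\[ \xi_Z=\sum_{p+q=n}\frac1{p!\,q!}\,
   Z\big|_{x_1=\cdots=x_p=x,\ x_{p+1}=\cdots=x_n=y}\ \in\f_n. \]

\begin{theorem}\label{th:iso}
The map $c\mapsto Z^c$ is an isomorphism from $\W_n$ onto $\Lie_n\cap\Sym_n$. The
map $c\mapsto\xi_{Z^c}$ is an isomorphism from $\W_n$ onto $\f_n$, and its inverse
sends $\xi$ to the function $\tau\mapsto\la\tau,\xi\ra$.
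\end{theorem}

\begin{proof}
Let $Z\in\Lie_n\cap\Sym_n$, and let $\tau$ be a bicolored tree. Put
$c_Z(\tau)=\la G,Z\ra$, where $G$ is a labeling of $\tau$ in which each white
vertex is smaller than its neighbors. By ($**$), two such labelings are connected
by exchanges of non-adjacent vertices. So $c_Z$ is well defined, by Lemma
\ref{lem:exchange}. Lemma \ref{lem:pairing}(d), applied to a split labeling, shows
that $c_Z\in\W_n$. Lemma \ref{lem:dual} shows that $Z=Z^{c_Z}$. Thus $Z\mapsto c_Z$
is injective.

Next, let $c\in\W_n$, and let $\tau$ have $p$ white and $q$ black vertices. It
follows from the definitions that $\la\tau,\xi_{Z^c}\ra$ is the average of
$\la G,Z^c\ra$ over the $p!\,q!$ split labelings $G$ of the vertices of $\tau$. By
Corollary \ref{cor:all labelings}, $\la\tau,\xi_{Z^c}\ra=c(\tau)$. Thus
$c\mapsto\xi_{Z^c}$ is injective as well, and
\[ \dim(\Lie_n\cap\Sym_n)\leq\dim\W_n\leq\dim\f_n. \]

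It remains to show that the two ends are equal. Under the product
$(P,Q)\mapsto\sum_{I\sqcup J}P_IQ_J$, the space $\bigoplus_k\Sym_k$ is the free
associative algebra on the Dynkin elements $[\cdots[x_1,x_2],\ldots,x_k]$,
$k\geq1$; see \cite{GKLLRT}. The commutator of two Lie elements for this product
is a Lie element. Hence $\bigoplus_k(\Lie_k\cap\Sym_k)$ contains a free Lie algebra
with one generator in each positive degree. By Lazard elimination
\cite[Chapter 0]{Re}, $\f$ is the direct sum of $\K x$ and the free Lie algebra on
the elements $\operatorname{ad}_x^{k-1}y$, $k\geq1$. Therefore
$\dim(\Lie_n\cap\Sym_n)\geq\dim\f_n$, and both injections are isomorphisms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(C)]
The equivalence of (i) and (ii) is contained in Theorem \ref{th:iso}, and together
they imply (iii). Assume (iii), and write $Z_b=c(\tau_b)$. We have to show that $c$
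satisfies \eqref{eq:4T}.

Let $G$ be a split labeling of a bicolored tree $\tau$, rooted at $n$, in which the
black labels decrease along every path leaving the root. We claim that
$\la G,Z\ra=c(\tau)$. The path between two white vertices contains a black vertex,
whose label is larger than both. So by Lemma \ref{lem:exchange} we may permute the
white labels at will, and we arrange that they increase away from the root. The
labeling is now extremal, and the claim follows from Remark \ref{rem:extremal} and
Lemma \ref{lem:dual}.

Given a forest as in Definition \ref{def:4T}, choose a split labeling with $b_1$
labeled $n$ and $b_2$ labeled $n-1$, and with black labels decreasing away from the
marked vertex in each component. The claim applies to all four trees $G_{ij}$, and
Lemma \ref{lem:pairing}(d) gives \eqref{eq:4T}.
\end{proof}

\subsection{Examples}

\begin{example}
For $Z=E$, the element $\xi_Z$ is the degree $n$ part of $\log(e^xe^y)$, and
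$E_b=\la\tau_b,\log(e^xe^y)\ra$. To illustrate \eqref{eq:4T}, attach two leaves to
$a_1$ and one leaf to $b_1$. The four resulting trees have seven vertices, and the
table in \cite[Appendix A]{BS} gives
\[ \tfrac1{420}+\tfrac1{420}=\tfrac1{140}-\tfrac1{420}. \]
\end{example}

\begin{example}\label{ex:degrees}
The white vertices have the same degrees in $\tau_{i1}$ as in $\tau_{i2}$. Hence
every function of the multiset of white degrees lies in $\W_n$, and similarly for
black. In particular the constant function lies in $\W_n$. So the sum of the PBW
basis belongs to the descent algebra, as do its parts with a fixed multiset of
white, or black, degrees. This recovers results of \cite{FMNT,MNT}.
\end{example}

\begin{example}
Dependence on $\tau_b$ alone does not imply that $Z\in\Sym_n$. Attach one leaf to
$a_1$ and one to $b_1$. Then $\tau_{11}$ is the path with six vertices, and the
other three trees are not paths. So the sum of all $b\in\basis_6$ for which
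$\tau_b$ is a path lies neither in $\Sym_6$ nor in $\PBT_6$.
\end{example}

\section{{\bf Separating trees}}

\subsection{Rooted trees in the shuffle algebra}

Let $A$ be the span of the words in $x,y$, with the shuffle product. It is a
polynomial algebra \cite[Chapter 6]{Re}, hence a unique factorization domain. We
pair it with $U=\K\la x,y\ra$ by making the words orthonormal. For $u\in U$, define
$\partial_u\colon A\to A$ by
\[ \la\partial_uh,w\ra=\la h,wu\ra. \]
Then $\partial_u\partial_v=\partial_{uv}$. For $u\in\f$ the operator $\partial_u$ is
a derivation, since $u$ is primitive, and it is locally nilpotent, since it lowers
the degree. An element killed by $\partial_x$ and $\partial_y$ is constant.

We use three standard facts about a locally nilpotent derivation $\partial$ of a
$\K$-algebra without zero divisors \cite[Chapter 1]{Fr}. The degree
$\max\{j:\partial^jh\neq0\}$ is additive on products. Consequently, the factors of
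a nonzero element of $\ker\partial$ lie in $\ker\partial$. Finally, if
$\partial g=1$, the algebra is the polynomial ring $(\ker\partial)[g]$.

Let $J_k\subset U$ be the two-sided ideal generated by $\f_{>k}$, and let
$A^{(k)}\subset A$ be its annihilator. Since $\f_{>k}$ is a Lie ideal,
$J_k=U\f_{>k}=\f_{>k}U$. Thus $A^{(k)}$ is the common kernel of the $\partial_u$ with
$u\in\f_{>k}$. It is a graded subalgebra, it contains all elements of degree at most
$k$, and it is stable under every $\partial_v$. Moreover $A^{(0)}=\K$. For
$u\in\f_k$, the restriction of $\partial_u$ to $A^{(k)}$ commutes with every
$\partial_v$.

\begin{definition}
Let $R$ be a rooted bicolored tree with branches $R_1,\ldots,R_d$. We define
$f_R,g_R\in A$ recursively: $f_R$ is the shuffle product of
$g_{R_1},\ldots,g_{R_d}$, and $g_R$ is obtained from $f_R$ by appending to each word
the letter $x$ if the root is white, and $y$ if it is black.
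\end{definition}

If the root is black, then $\partial_yg_R=f_R$, $\partial_xg_R=0$ and
$\partial_yf_R=0$; symmetrically if it is white. The element $g_R$ is the sum of the
color words of the orderings in which children precede their parents. Reversing
arrows as in Lemma \ref{lem:pairing}(b), we get
\begin{equation}\label{eq:sign}
\la g_R,\xi\ra=(-1)^{\beta(R)}\la R,\xi\ra\qquad(\xi\in\f),
\end{equation}
where $\beta(R)$ is the number of black vertices other than the root. By Theorem
\ref{th:iso}, applied to the constant function, we deduce that
\begin{equation}\label{eq:slice}
\text{there is $v\in\f_{|R|}$ with }\partial_vg_R=1.
\end{equation}
For $|R|=1$ this is trivial.

The next lemma follows the irreducibility method of Hasebe and Tsujie \cite{HT}.

\begin{lemma}\label{lem:rooted}
Each $g_R$ is irreducible. If $g_R$ and $g_{R'}$ are proportional, then $R\cong R'$
as rooted bicolored trees.
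\end{lemma}

\begin{proof}
Say the root is black, and let $g_R$ be a product of two factors. Both are killed by
$\partial_x$. The $\partial_y$-degree of $g_R$ is one, so one factor is also killed by
$\partial_y$, and is constant. If $g_R$ and $g_{R'}$ are proportional, then the roots
have the same color and $f_R,f_{R'}$ are proportional. By unique factorization and
induction, $R$ and $R'$ have the same branches.
\end{proof}

\subsection{A vanishing theorem}

\begin{proposition}\label{prop:zero}
Let $R$ have a black root, and let $0\leq k<|R|$. If $h\in A^{(k)}$ satisfies
$\partial_xh=0$ and $f_R$ divides $\partial_yh$, then $h$ is constant. The same holds
with the colors, and the letters $x,y$, exchanged.
\end{proposition}

\begin{proof}
We prove both statements by induction on $k$. The case $k=0$ is trivial. Let
$k\geq1$, and suppose that there is a nonconstant solution, which we may take to be
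homogeneous. Then $\partial_yh$ is a nonzero element of $A^{(k)}$, so its factors
$g_{R_i}$ lie in $A^{(k)}$. By \eqref{eq:slice}, every branch of $R$ has at most $k$
vertices.

{\em Case 1: every branch has fewer than $k$ vertices.} Take a nonconstant
homogeneous solution $h$ of minimal degree. Its degree exceeds $\deg f_R\geq k$. For
$u\in\f_k$ we have $\partial_uf_R=0$, and $\partial_u$ commutes with $\partial_x$ and
$\partial_y$ on $A^{(k)}$. So $\partial_uh$ is a homogeneous solution of smaller
positive degree, and therefore it is zero. Thus $h\in A^{(k-1)}$, which contradicts
the inductive hypothesis.

{\em Case 2: some branch $B$ has $k$ vertices.} Put $g=g_B$, so that $\partial_yg=0$
and $\partial_xg=f_B\in A^{(k-1)}$. Consider the weaker system
\[ h\in A^{(k)},\qquad \partial_xh=0,\qquad g\text{ divides }\partial_yh, \]
and take a nonconstant homogeneous solution $h$ of minimal degree. Again
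$\deg h>k$. As in Case 1, minimality shows that $h$ lies in the subalgebra
\[ A'=\{h'\in A^{(k)}\;:\;\partial_uh'=0\text{ for all $u\in\f_k$ with }
   \la g,u\ra=0\}. \]
Choose $v\in\f_k$ with $\partial_vg=1$. The algebra $A'$ contains $g$ and is stable
under $\partial_v$, and the kernel of $\partial_v$ on $A'$ is $A^{(k-1)}$. Hence
$A'=A^{(k-1)}[g]$, and we write $h=\sum_jh_jg^j$ with $h_j\in A^{(k-1)}$.

Since $A'$ contains the factors of its nonzero elements, $g$ divides
$\partial_yh=\sum_j(\partial_yh_j)g^j$ inside $A'$. Therefore $\partial_yh_0=0$. The
equation $\partial_xh=0$ reads
\begin{equation}\label{eq:coeffs}
\partial_xh_j=-(j+1)\,f_B\,h_{j+1}\qquad(j\geq0).
\end{equation}
In particular $f_B$ divides $\partial_xh_0$. The tree $B$ has a white root and more
than $k-1$ vertices, so $h_0$ is constant by the inductive hypothesis. Now
\eqref{eq:coeffs} gives $h_1=0$, then $h_2=0$, and so on. Hence $h$ is constant, a
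contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rigid}]
Let $n=|R*S|$. The Lie idempotents of the descent algebra form an affine hyperplane
of $\Lie_n\cap\Sym_n$ not containing zero \cite{GKLLRT}, so they span this space.
Suppose that none of them separates the two trees. By Theorem \ref{th:iso}, we have
$c(R*S)=c(R*S')$ for all $c\in\W_n$, and $\la R*S,\xi\ra=\la R*S',\xi\ra$ for all
$\xi\in\f$. The number of black vertices is a function in $\W_n$, so it is the same
for both trees. By \eqref{eq:sign},
\[ h=g_{R*S}-g_{R*S'} \]
is orthogonal to $\f$.

Say the roots are black, and put $k=|R|-1$. Then $\partial_xh=0$ and
$\partial_yh=f_R\,(f_S-f_{S'})$. All branches of $R$, $S$ and $S'$ have at most $k$
vertices, so $\partial_yh\in A^{(k)}$. Consequently $h$ annihilates
\[ J_k=\f_{>k}+J_kx+J_ky, \]
that is, $h\in A^{(k)}$. By Proposition \ref{prop:zero}, $h$ is constant. Thus
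$f_S=f_{S'}$, so $g_S=g_{S'}$, and $S\cong S'$ by Lemma \ref{lem:rooted}.
\end{proof}

\begin{remark}\label{rem:open}
It remains open whether $\W_n$ separates all non-isomorphic bicolored trees. Each
value $c(\tau)$ is a linear function of the $P$-partition generating function of
$\tau$, viewed as a poset with the white vertices below their neighbors. A positive
answer would therefore imply, for posets of height one, the conjecture of Aval,
Djenabou and McNamara \cite{ADM} that this generating function distinguishes posets
whose Hasse diagrams are trees.
\end{remark}

\appendix

\section{Table of dimensions}

By Theorem \ref{th:main}(A), Proposition \ref{prop:prelie} and Theorem
\ref{th:iso}, for $n\geq2$ the dimensions of the three spaces of Lie elements are
the Catalan number $\frac1n\binom{2n-2}{n-1}$, the number of rooted trees with $n$
vertices, and $\dim\f_n$. The difference between the last two rows below is the
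number of independent four-term relations.

\medskip
\begin{center}
\begin{tabular}{l|rrrrrrr}
$n$ & 2 & 3 & 4 & 5 & 6 & 7 & 8\\ \hline
$\dim\Lie_n$ & 1 & 2 & 6 & 24 & 120 & 720 & 5040\\
$\dim(\Lie_n\cap\Bax_n)$ & 1 & 2 & 5 & 14 & 42 & 132 & 429\\
$\dim(\Lie_n\cap\PBT_n)$ & 1 & 2 & 4 & 9 & 20 & 48 & 115\\
number of bicolored trees & 1 & 2 & 3 & 6 & 10 & 22 & 42\\
$\dim(\Lie_n\cap\Sym_n)=\dim\W_n$ & 1 & 2 & 3 & 6 & 9 & 18 & 30
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{ADM} J.-C. Aval, K. Djenabou, P. R. W. McNamara,
\emph{Quasisymmetric functions distinguishing trees},
Algebr. Comb. 6 (2023), 595--614.

\bibitem{BS} R. Bandiera, F. Sch\"atz,
\emph{Eulerian idempotent, pre-Lie logarithm and combinatorics of trees},
arXiv:1702.08907.

\bibitem{Ch} F. Chapoton, \emph{The anticyclic operad of moulds},
Int. Math. Res. Not. (2007); arXiv:math/0609436.

\bibitem{CL} F. Chapoton, M. Livernet,
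\emph{Pre-Lie algebras and the rooted trees operad},
Int. Math. Res. Not. (2001), 395--408.

\bibitem{Fe} V. F\'eray, \emph{Cyclic inclusion-exclusion},
SIAM J. Discrete Math. 29 (2015), 2284--2311.

\bibitem{FMNT} L. Foissy, F. Menous, J.-C. Novelli, J.-Y. Thibon,
\emph{Quadri-algebras, preLie algebras, and the Catalan family of Lie idempotents},
Algebr. Comb. 5 (2022), 629--666.

\bibitem{Fr} G. Freudenburg,
\emph{Algebraic theory of locally nilpotent derivations}, Springer, 2006.

\bibitem{GKLLRT} I. M. Gelfand, D. Krob, A. Lascoux, B. Leclerc, V. S. Retakh,
J.-Y. Thibon, \emph{Noncommutative symmetric functions},
Adv. Math. 112 (1995), 218--348.

\bibitem{Gi} S. Giraudo,
\emph{Algebraic and combinatorial structures on pairs of twin binary trees},
J. Algebra 360 (2012), 115--157.

\bibitem{HT} T. Hasebe, S. Tsujie,
\emph{Order quasisymmetric functions distinguish rooted trees},
J. Algebraic Combin. 46 (2017), 499--515.

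\bibitem{LaR} S. Law, N. Reading,
\emph{The Hopf algebra of diagonal rectangulations},
J. Combin. Theory Ser. A 119 (2012), 788--824.

\bibitem{LR} J.-L. Loday, M. O. Ronco,
\emph{Hopf algebra of the planar binary trees}, Adv. Math. 139 (1998), 293--309.

\bibitem{MR} G. Melan\c{c}on, C. Reutenauer,
\emph{Free Lie superalgebras, trees and chains of partitions},
J. Algebraic Combin. 5 (1996), 337--351.

\bibitem{MNT} F. Menous, J.-C. Novelli, J.-Y. Thibon,
\emph{Tree expansions of some Lie idempotents},
Algebr. Comb. 7 (2024), no. 5; arXiv:2307.03001.

\bibitem{OS} P. Orlik, L. Solomon,
\emph{Combinatorics and topology of complements of hyperplanes},
Invent. Math. 56 (1980), 167--189.

\bibitem{Re} C. Reutenauer, \emph{Free Lie algebras},
Oxford University Press, 1993.

\bibitem{ST} P. Salvatore, R. Tauraso, \emph{The operad Lie is free},
J. Pure Appl. Algebra 213 (2009), 224--230.

\bibitem{SW} D. Sinha, B. Walter,
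\emph{Lie coalgebras and rational homotopy theory, I: graph coalgebras},
Homology Homotopy Appl. 13 (2011), 263--292.

\bibitem{So} L. Solomon, \emph{On the Poincar\'e-Birkhoff-Witt theorem},
J. Combinatorial Theory 4 (1968), 363--375.

\end{thebibliography}

\end{document}
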